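# A short proof that the low-temperature Ising PCA approximates the Gibbs measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procacci, Scoppola and Scoppola used a cluster expansion to prove that the stationary measures of three probabilistic cellular automata (PCA) approach the low-temperature Ising measure in total variation. We give a short elementary proof that covers the three cases together, with the same rate and explicit constants. It rests on one finite identity for the symmetrised relative entropy, in which every term is nonnegative and of second order in the perturbation. The only result quoted in the proof is Pinsker's inequality.

## 1. The theorem

Let $\Lambda=\{1,\dots,L\}^2$ with $L\ge3$, and let $\sigma\in\{\pm1\}^\Lambda$. With *periodic* boundary conditions, $E$ is the edge set of the torus $(\mathbb Z/L\mathbb Z)^2$. With *plus* boundary conditions, $E$ is the set of edges of $\mathbb Z^2$ with an endpoint in $\Lambda$, and $\sigma_j=1$ for $j\notin\Lambda$. In both cases $|E|\le3L^2$. The Ising measure is
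$$
\pi_G(\sigma)\propto e^{-H(\sigma)},\qquad H(\sigma)=-J\sum_{ij\in E}\sigma_i\sigma_j .
$$

The three automata of [1] are specified by local fields:

- *reversible, plus or periodic:* $h_i(\sigma)=\frac J2\sum_{j:\,ij\in E}\sigma_j$;
- *irreversible, periodic:* $h_i(\sigma)=J(\sigma_{i^\downarrow}+\sigma_{i^\leftarrow})$, where $i^\downarrow$ and $i^\leftarrow$ are the lower and left neighbours of $i$.

For $q>0$, the pair Hamiltonians of [1] are, up to additive constants,
$$
H(\sigma,\tau)=H(\sigma)+\sum_{i\in\Lambda}\bigl(h_i(\sigma)+q\sigma_i\bigr)(\sigma_i-\tau_i). \tag{1}
$$
The PCA moves from $\sigma$ to $\tau$ with probability proportional to $e^{-H(\sigma,\tau)}$. Its stationary measure is
$$
\pi_{PCA}(\sigma)\propto\sum_\tau e^{-H(\sigma,\tau)} .
$$
This formula is known, and the Appendix recalls why it holds. Put $\delta=e^{-2q}$, and let $\|\mu-\nu\|=\frac12\sum|\mu-\nu|$ denote total variation distance.

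**Theorem.** *In each of the three cases, for all $J\ge2$, $q>0$ and $L\ge 3$,*
$$
\|\pi_{PCA}-\pi_G\|\le100\,e^{4J}\,\delta\,|\Lambda|^{1/2}.
$$
*In particular, if $J\ge2$ is fixed and $\delta^2|\Lambda|\to0$, then $\|\pi_{PCA}-\pi_G\|\to0$.*

### Previous results

Dai Pra, Scoppola and Scoppola [2] proved convergence under the condition $\delta^2|\Lambda|\to0$ at high temperature. In [3] they treated the irreversible automaton with $J$ growing with $L$.

The result at fixed low temperature is due to Procacci, Scoppola and Scoppola [1, Theorems 1.1 and 1.2]. Their proof gives the rate $O(\delta|\Lambda|^{1/2})$ when $e^{2J}>4e\,3^{3/2}$, that is, for $J>2.017\ldots$ They write $\pi_{PCA}\propto f\pi_G$ and express $\pi_G(f)$ and $\pi_G(f^2)$ through polymer partition functions. The Kotecký–Preiss theorem [4] then shows that the logarithms, divided by $|\Lambda|$, are analytic in $\delta$ uniformly in the volume. Finally, they check that the first-order terms cancel.

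Later papers give extensions to an external field [5] and to three dimensions [6], the latter referring back to the expansion in [1]. More general spin-flip-symmetric tilts of the low-temperature Ising model are treated in [7], again by cluster expansion. A short entropy bound for local perturbations appears in [8]. It requires approximate tensorisation of entropy with a volume-independent constant, which is not available in the phase coexistence regime. I know of no earlier proof of the theorem of [1] that avoids the cluster expansion.

### What is new

The Theorem contains Theorems 1.1 and 1.2 of [1], including the rate and the range of $J$ obtained there. The contribution is the proof. Identity (5) below replaces the cluster expansion, its convergence criterion and the analyticity argument. Analyticity, an intermediate step in [1], is neither used nor reproved.

The other ingredients are known:

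- The product formula and contour weights in Step 1 come from [1, 2, 3]. Our relation of "touching" is the "p-connection" of [1].
- Exchanging two independent samples on a cluster is the idea behind disagreement percolation [9, 10]. See [11] for local replica symmetry at low temperature. Here we apply the exchange to samples from two *different* measures.
- The counting argument in Step 3 is standard in percolation theory [12].
- The expansion in Step 4 is the usual proof of Griffiths' first inequality.

## 2. Proof

Put $x=e^{-2J}$ and $\varepsilon=2\delta e^{4J}$. We must show that $\|\pi_{PCA}-\pi_G\|\le50\,\varepsilon L$. We may assume $\varepsilon\le1/100$, since otherwise this bound exceeds $1$.

### Step 1. Contour weights

Summing over each $\tau_i=\pm\sigma_i$ in (1) gives
$$
\pi_{PCA}(\sigma)\propto e^{-H(\sigma)}\prod_{i\in\Lambda}\bigl(1+\delta e^{-2\sigma_ih_i(\sigma)}\bigr).
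$$
Let $\partial\sigma=\{ij\in E:\sigma_i\ne\sigma_j\}$. For $A\subseteq E$, define $k_i(A)\in\{0,\dots,4\}$ as follows. In the reversible cases it is the number of edges of $A$ at $i$. In the irreversible case it is twice the number of edges of $A$ going down or left from $i$. In all cases $-2\sigma_ih_i(\sigma)=-4J+2Jk_i(\partial\sigma)$. Therefore
$$
\pi_G(\sigma)\propto x^{|\partial\sigma|},\qquad \pi_{PCA}(\sigma)\propto x^{|\partial\sigma|}e^{F(\partial\sigma)}, \tag{2}
$$
where
$$
F(A)=\sum_{i\in\Lambda}\log\frac{1+\delta e^{-4J+2Jk_i(A)}}{1+\delta e^{-4J}} .
$$
The $i$-th summand lies in $[0,\delta e^{4J}]$, depends only on the edges of $A$ at $i$, and vanishes if there are none. Hence
$$
0\le F(A)\le\varepsilon|A|, \tag{3}
$$
$$
F(A\cup A')=F(A)+F(A')\quad\text{if $A$ and $A'$ have no endpoint in common.} \tag{4}
$$
We use nothing else about the automata.

Call $A\subseteq E$ *even* if it contains an even number of the four sides of every unit square. Every $\partial\sigma$ is even. On the family of all even sets, define probability measures
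$$
\mu(A)\propto x^{|A|},\qquad \nu(A)\propto x^{|A|}e^{F(A)} .
$$
We compare $\mu$ with $\nu$, and return to spins in Step 4.

### Step 2. The identity

Say that two distinct edges *touch* if they share an endpoint or are sides of the same unit square. An edge touches at most $8$ others. The words *connected* and *component* refer to this relation. For $S\subseteq E$, let $\bar S$ consist of $S$ and all edges of $E$ touching an edge of $S$.

A *piece* is an ordered pair $(a,b)$ of even sets whose union is nonempty and connected. The two sets may overlap, and one may be empty. Let $A\sim\mu$ and $B\sim\nu$ be independent, and put
$$
r(S)=\mathbb P\bigl((A\cup B)\cap\bar S=\emptyset\bigr)\le1 .
$$

**Lemma.** *The expectations of $F$ under $\nu$ and $\mu$ satisfy*
$$
\nu(F)-\mu(F)=\frac12\sum_{\text{pieces }(a,b)}x^{|a|+|b|}\,r(a\cup b)\,\bigl(F(b)-F(a)\bigr)\bigl(e^{F(b)}-e^{F(a)}\bigr). \tag{5}
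$$

*Proof.* The edges of $A\cup B$ on any one square all lie in the same component of $A\cup B$. So for each component $S$, the sets $A\cap S$ and $B\cap S$ are even, and $(A\cap S,B\cap S)$ is a piece. We say that these pieces *occur*. By (4),
$$
F(B)-F(A)=\sum_{(a,b)\text{ occurs}}\bigl(F(b)-F(a)\bigr). \tag{6}
$$

Fix a piece $(a,b)$ and let $S=a\cup b$. It occurs exactly when $A\cap\bar S=a$ and $B\cap\bar S=b$. Deleting $a$ from $A$ and $b$ from $B$ is a bijection from these pairs of even sets onto the pairs of even sets that avoid $\bar S$. By (4), the deletion divides the probability of each pair by $x^{|a|+|b|}e^{F(b)}$. Thus
$$
\mathbb P\bigl((a,b)\text{ occurs}\bigr)=x^{|a|+|b|}\,e^{F(b)}\,r(a\cup b).
$$
Taking expectations in (6) gives
$$
\nu(F)-\mu(F)=\sum_{\text{pieces }(a,b)}x^{|a|+|b|}\,r(a\cup b)\,\bigl(F(b)-F(a)\bigr)\,e^{F(b)} .
$$
Exchange $a$ and $b$ in this finite sum and average the two expressions. ∎

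### Step 3. Summing the identity

Pinsker's inequality [13, Lemma 2.5] states that $2\|\mu-\nu\|^2\le\sum\nu\log(\nu/\mu)$ for any two probability measures. Apply it in both orders and add. Since $\log(\nu/\mu)$ equals $F$ up to a constant,
$$
4\|\mu-\nu\|^2\le\sum(\nu-\mu)\log\frac\nu\mu=\nu(F)-\mu(F). \tag{7}
$$

Fix a connected set $S$ of $n$ edges, and consider the pieces with $a\cup b=S$. By (3), both $F(a)$ and $F(b)$ lie in $[0,\varepsilon n]$, so
$$
\bigl(F(b)-F(a)\bigr)\bigl(e^{F(b)}-e^{F(a)}\bigr)\le\varepsilon^2n^2e^{\varepsilon n}.
$$
Each edge of $S$ lies in $a$ only, in $b$ only, or in both. So the sum of $x^{|a|+|b|}$ over these pieces is at most $(2x+x^2)^n$.

There are at most $24^n|E|/n$ connected sets of $n$ edges. To see this, keep each edge of $E$ independently with probability $1/9$. A given connected set of size $n$ is a component of the kept edges with probability at least $(1/9)^n(8/9)^{8n}\ge24^{-n}$. There are never more than $|E|/n$ components of size $n$, and taking expectations gives the count.

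Insert these three bounds and $r\le1$ into (5):
$$
\nu(F)-\mu(F)\le\frac{\varepsilon^2|E|}2\sum_{n\ge1}n\rho^n,\qquad \rho=24\,e^{\varepsilon}(2x+x^2).
$$
For $J\ge2$ we have $2x+x^2<0.037$, and $e^\varepsilon<1.011$. Hence $\rho<0.9$, and the series equals $\rho/(1-\rho)^2<90$. With $|E|\le3L^2$, inequality (7) gives $4\|\mu-\nu\|^2\le135\,\varepsilon^2L^2$. Therefore
$$
\|\mu-\nu\|\le6\,\varepsilon L. \tag{8}
$$

### Step 4. Back to spins

Let $\mathcal C$ be the family of all sets $\partial\sigma$. For an even set $A$, the parity of the number of steps that a closed path takes in $A$ does not change when the path is moved across a unit square. If this number is even for every closed path, we can assign spins that change sign exactly along the edges of $A$.

*Plus boundary conditions.* Every closed path in $\mathbb Z^2$ is contractible, so such spins exist for every even set. They are constant outside $\Lambda$, and we take that constant to be $+1$. Thus $\sigma\mapsto\partial\sigma$ is a bijection onto the even sets. By (2), $\|\pi_{PCA}-\pi_G\|=\|\mu-\nu\|$, and (8) finishes this case.

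*Periodic boundary conditions.* Now an even set belongs to $\mathcal C$ exactly when it has an even number of edges on each of two fixed circles of the torus, one horizontal and one vertical. So the even sets form at most four cosets $T\triangle\mathcal C$ under symmetric difference. Put $t_{ij}=-1$ for $ij\in T$ and $t_{ij}=1$ otherwise. The total weight of a coset is
$$
\sum_{A\in T\triangle\mathcal C}x^{|A|}=\frac12\sum_\sigma\prod_{ij\in E}\Bigl(\frac{1+x}2+\frac{1-x}2\,t_{ij}\sigma_i\sigma_j\Bigr).
$$
Expand the product. Every monomial in the spins has a nonnegative sum over $\sigma$, so the weight is largest when all $t_{ij}=1$. Hence $\mu(\mathcal C)\ge1/4$.

By (2), the laws of $\partial\sigma$ under $\pi_G$ and $\pi_{PCA}$ are $\mu(\cdot\mid\mathcal C)$ and $\nu(\cdot\mid\mathcal C)$. The set $\partial\sigma$ determines $\sigma$ up to sign, and both spin measures are invariant under $\sigma\mapsto-\sigma$. Therefore
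$$
\begin{aligned}
2\mu(\mathcal C)\,\|\pi_{PCA}-\pi_G\|
&=\sum_{A\in\mathcal C}\Bigl|\mu(A)-\frac{\mu(\mathcal C)}{\nu(\mathcal C)}\,\nu(A)\Bigr|\\
&\le\sum_{A\in\mathcal C}|\mu(A)-\nu(A)|+|\mu(\mathcal C)-\nu(\mathcal C)|
\;\le\;2\|\mu-\nu\| .
\end{aligned}
$$
The last inequality uses $|\mu(\mathcal C)-\nu(\mathcal C)|\le\sum_{A\notin\mathcal C}|\mu(A)-\nu(A)|$. With (8), we obtain $\|\pi_{PCA}-\pi_G\|\le24\,\varepsilon L$ for both periodic automata. This proves the Theorem. ∎

## Appendix. The stationary measure

We recall why $\pi_{PCA}$ is the stationary measure; see [2, 3, 14]. All transition probabilities are positive, so the stationary measure is unique. Stationarity of $\pi_{PCA}$ is equivalent to
$$
\sum_\tau e^{-H(\sigma,\tau)}=\sum_\tau e^{-H(\tau,\sigma)}\qquad\text{for all }\sigma .
$$
In the reversible cases $H(\sigma,\tau)$ is symmetric, so this holds.

In the irreversible case the two sides are, up to a common constant, $\prod_i\cosh\bigl(J(\sigma_{i^\downarrow}+\sigma_{i^\leftarrow})+q\sigma_i\bigr)$ and the same product with upper and right neighbours. On $\{\pm1\}^3$, the function $\log\cosh(J(s+t)+qu)$ is even and is symmetric in $s,t$. It therefore has the form $c_0+c_1u(s+t)+c_2st$. Summing over the torus shows that the two products are equal.
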